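\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Screening a Repeat Buyer through Advance Sales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study long-term contracting with a unit-demand buyer whose private value either persists or is redrawn in each period. The first-order approach fails in this model because nonlocal incentive constraints bind. For log-concave value densities, we show that a membership fee with posted advance-purchase prices is optimal among all infinite-horizon mechanisms if and only if the elasticity of demand at the lowest value is at least $1/(2e)$. The threshold depends on neither persistence nor discounting. When it is met, the optimal allocation is unique: the buyer is served once his highest value to date reaches a declining cutoff. When it is not, every monotone mechanism can be improved by buybacks. We also bound the loss from advance sales below the threshold, and solve the model without any elasticity condition when values can only rise.
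\end{abstract}

\begin{description}
{\small
\item[Keywords:] dynamic mechanism design, persistent private information, global incentive constraints, advance purchase, buybacks
\item[JEL Classification Codes:] D82, D86, D42
}
\end{description}

\newpage

\section{Introduction}

Long-term contracts are hard to design when the customer's private information changes over time. Most known solutions come from the first-order approach, which keeps only local incentive constraints and checks the rest afterwards (see \citealp{BV19}). \citet{BL19} show that this check generically fails when the parties interact frequently. The designer must then control, after every history, what each type could gain from each possible lie. What is the optimal contract when these nonlocal constraints bind over an infinite horizon?

The question arises in the simplest model of a recurring purchase. A firm's need for a software service, or a commuter's need for a parking space, stays the same for a while and then changes for reasons the seller cannot see. The seller could charge for membership and sell future service at a discount. She could also ration, bundle dates, or repurchase claims from customers whose needs have fallen. Whether the simple policy leaves money on the table depends on the nonlocal constraints.

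We address this question in the renewal model of repeated sales. A buyer wants one unit per period. His value persists with probability $\rho$ and is otherwise redrawn from a distribution $F$ with a log-concave density $f$ on $[\lo,\hi]$. The seller commits to a mechanism. \citet{KL18} introduced a policy for this model, which we call \emph{advance sales}: a membership fee followed by posted prices for future units. They show that it is optimal with two periods, and that at longer horizons it is best among monotone mechanisms. To our knowledge, the unrestricted optimum with repeated sales has remained open beyond two periods.

Our first result solves the unrestricted problem whenever $\lo f(\lo)\geq 1/(2e)$ (Theorem~\ref{thm:main}). Advance sales are then optimal among all mechanisms, including random and nonmonotone ones, for every horizon, every degree of persistence, and every pattern of discounting. The optimal allocation is unique and explicit. The buyer is served at date $t$ exactly when his highest value so far reaches a cutoff $z_t$, which solves one equation.

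Our second result shows that the constant is exact (Proposition~\ref{prop:buyback}). If $\lo f(\lo)<1/(2e)$ and the relationship is long enough, the seller gains by repurchasing claims from buyers whose values have collapsed. With an infinite horizon, a single number therefore decides whether advance sales, or any monotone mechanism, can be optimal.

The extensions concern markets below the threshold. Advance sales remain exactly optimal up to an explicit horizon, and with $\lo>0$ and geometric discounting their loss is exponentially small in the expected duration of a value (Proposition~\ref{prop:short}). If values can only rise, a cutoff rule is optimal with no condition on the elasticity (Proposition~\ref{prop:ladder}). We do not characterize the infinite-horizon optimum of the renewal model below the threshold, and we do not treat strictly convex production costs.

\paragraph{Related Literature.}
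The analysis draws on work in dynamic screening, in pricing with changing values, and in duality for mechanism design.

\smallskip
\noindent{\it Dynamic Screening.}
The first-order approach was developed by \citet{BB84}, \citet{CL00}, \citet{B05}, and \citet{PST14}. Our Lemma~\ref{lem:impl} is the integral monotonicity condition of the last paper, derived for transitions with an atom. \citet{BL19} solve an example with three types and two periods in which the approach fails, and propose monotone contracts as an approximation in general. \citet{GPT18} obtain long-run properties of optimal mechanisms without solving for them. \citet{KS17} and \citet{LS25} go beyond the standard approach in two-stage problems. We obtain an exact solution with a continuum of types and infinitely many periods.

\smallskip
\noindent{\it Pricing with Changing Values.}
\citet{D14} and \citet{G16} study price paths for a durable good when values jump. The closest work is \citet{KL18}. The advance-sales policy, its optimality among monotone mechanisms (our Lemma~\ref{lem:advance}), and its full optimality with two periods are due to them. They also identify buybacks as the source of any gap to the full optimum, and bound the size of that gap. In a later version, \citet{KL20} show that the policy is the optimal deterministic mechanism for one good delivered at a fixed date, and discuss the role of randomization. Our contribution is the proof of unrestricted optimality and its exact boundary. Both results also cover their fixed-date problem in discrete time.

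\smallskip
\noindent{\it Duality in Mechanism Design.}
We verify optimality by constructing multipliers. Multipliers that must themselves be monotone appear in delegation theory \citep{AB13}. \citet{DDT17} certify optimality through stochastic dominance between measures, and \citet{CDW16} derive virtual values from flows along incentive constraints. Our multipliers are signed measures on the type space that evolve with the history of values.

\paragraph{Organization.}
Section~\ref{sec:model} describes the model, and Section~\ref{sec:prelim} introduces advance sales. Section~\ref{sec:optimal} states the main results. Section~\ref{sec:ext} contains the extensions, and Section~\ref{sec:conc} closes with open questions. The appendices contain the proofs.

\section{Environment}\label{sec:model}

A seller (she) can supply one unit to a buyer (he) at each date $t=0,1,\dots$. The buyer privately observes his value $\theta_t\in\Theta=[\lo,\hi]$, measured net of a constant unit cost. The initial value has distribution $F$. Thereafter $\theta_{t+1}=\theta_t$ with probability $\rho\in(0,1)$, and otherwise $\theta_{t+1}$ is an independent draw from $F$. The seller does not observe when redraws occur. Write $M_t:=\max\{\theta_0,\dots,\theta_t\}$.

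Let $q_t\in[0,1]$ be the probability of trade and $p_t$ the payment, in date-0 units. The buyer's payoff is $\sum_t(\delta_t\theta_tq_t-p_t)$ and the seller's is $\sum_tp_t$. The weights $\delta_t\geq0$ are summable. The leading case is $\delta_t=\delta^t$. A finite horizon has $\delta_t=0$ after some date, and a single good delivered at a fixed date has one positive weight.

\begin{assumption}\label{asm}
(i) $0\leq\lo<\hi<\infty$. (ii) $F$ has a continuous, strictly positive, log-concave density $f$ on $\Theta$. (iii) $\lo f(\lo)<1$.
\end{assumption}

We maintain Assumption~\ref{asm} throughout. Part (i) makes trade always efficient. Part (ii) implies that the hazard rate $f/(1-F)$ is nondecreasing \citep{BaBe05}. Part (iii) removes the trivial case in which all static virtual values are nonnegative and the seller always trades.

\paragraph{Seller's Problem.}
A history $h\in\Theta^n$ lists the reports made before date $n$, and $h\theta$ is $h$ followed by the report $\theta$. A direct mechanism consists of Borel functions $q_n(h\theta)$ and $p_n(h\theta)$ with $\sum_n\sup|p_n|<\infty$.\footnote{Mechanisms in which lottery outcomes affect later terms are covered. Averaging over those outcomes preserves expected payoffs and incentive compatibility.} Let $u_h(\theta)$ be the buyer's expected payoff from date $n$ on when his value is $\theta$ and he reports truthfully. Incentive compatibility requires, for all $h$, $\theta$, and $z$,
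\begin{equation}
u_h(z)\geq\delta_nz\,q_n(h\theta)-p_n(h\theta)+\rho\,u_{h\theta}(z)+(1-\rho)\int u_{h\theta}\dd F.\tag{IC}\label{IC}
\end{equation}
This holds with equality at $z=\theta$ by the definition of $u_h$. Values are Markov and payoffs are uniformly summable, so \eqref{IC} rules out every dynamic deviation. Participation requires
\begin{equation}
u_\emptyset(\theta)\geq0\quad\text{for all }\theta.\tag{IR}\label{IR}
\end{equation}
The seller solves
\begin{equation}
\max_{q,p}\ \E\sum_tp_t\quad\text{subject to \eqref{IC} and \eqref{IR}.}\tag{P}\label{P}
\end{equation}
The payments constructed in Appendix~\ref{app:reform} give $u_h\geq0$ at every history. The optimal allocation and profit are therefore the same if the buyer may quit at any date.

\section{Preliminary Analysis}\label{sec:prelim}

Call an allocation rule $q$ \emph{implementable} if it satisfies \eqref{IC} and \eqref{IR} with some payments. For $h\in\Theta^n$, define
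\[
X_h(\theta):=\sum_{t\geq n}\delta_t\rho^{t-n}q_t(h,\theta,\dots,\theta).
\]
This is the expected discounted consumption of a buyer with value $\theta$ until his next redraw.

\begin{lemma}\label{lem:impl}
An allocation rule $q$ is implementable if and only if
\begin{equation}
\int_\theta^z\big[X_h(x)-\delta_nq_n(h\theta)-\rho X_{h\theta}(x)\big]\dd x\geq0\tag{IM}\label{IM}
\end{equation}
for all $n$, $h\in\Theta^n$, and $\theta,z\in\Theta$. In that case every $X_h$ is nondecreasing, and the highest profit that $q$ can generate is
\[
J(q):=\E\sum_t\delta_t\theta_tq_t-\int_{\lo}^{\hi}[1-F(x)]X_\emptyset(x)\dd x.
\]
\end{lemma}

The second term of $J$ is the information rent. It depends only on histories along which the value never changes. Let $z_0$ be the static monopoly price. Maximizing $J$ pointwise excludes the buyer exactly when $\theta_0=\dots=\theta_t<z_0$. This is the first-order solution. Unless all weight is on date 0, it is not implementable, because an excluded buyer could obtain service by reporting a tiny change in his value.

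Call a rule \emph{monotone} if each $q_t$ is nondecreasing in every report. Monotone rules are implementable, since the integrand in \eqref{IM} is then nonnegative above $\theta$ and nonpositive below it. To describe the best one, let
\[
\kappa:=\frac{1-\rho}{\rho},\qquad\gamma(z):=1+\kappa F(z),\qquad m(z):=\int_{\lo}^zx\dd F(x),
\]
and
\[
A_t(z):=\frac{\mathrm d}{\mathrm dz}\big[m(z)\gamma(z)^t\big]=f(z)\big[z\gamma(z)^t+t\kappa\,m(z)\gamma(z)^{t-1}\big].
\]
Define the cutoff $z_t$ by
\begin{equation}
A_t(z_t)=1-F(z_t).\label{eq:cutoff}
\end{equation}
Appendix~\ref{app:aux} shows that the solution is unique and that $z_t$ decreases strictly from the monopoly price $z_0$ to $\lo$.

\begin{lemma}[Krasikov and Lamba]\label{lem:advance}
The rule $q_t^*:=\one\{M_t\geq z_t\}$ maximizes $J$ among monotone rules. The seller earns $J(q^*)$ by charging a membership fee and offering the date-$t$ unit at every date $n\leq t$ for the nonrefundable price
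\[
P_{n,t}:=\rho^{t-n}z_t+(1-\rho^{t-n})\int\min\{x,z_t\}\dd F(x),
\]
quoted in date-$t$ units.
\end{lemma}

We refer to this policy as advance sales. The price of each unit rises to $z_t$ as delivery approaches. The buyer purchases the unit the first time his value reaches $z_t$, and he keeps it if his value later falls.

The constraints that shape this rule are nonlocal. Suppose that $\delta_t>0$ for some $t\geq1$, and modify $q^*$ by also serving the buyer whenever $M_t>\theta_0$. The rent is unchanged, every $X_h$ remains nondecreasing, and surplus rises strictly. Thus the envelope formula and the monotonicity of the functions $X_h$ cannot establish that $q^*$ is optimal.

\section{Optimal Advance Sales}\label{sec:optimal}

Theorem~\ref{thm:main} gives a condition under which nothing improves on advance sales. Proposition~\ref{prop:buyback} shows that in a long relationship the condition cannot be weakened.

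\subsection{Why advance sales are optimal}

\begin{theorem}\label{thm:main}
Advance sales solve \eqref{P}, for every $\rho\in(0,1)$ and all weights $(\delta_t)$, if
\begin{equation}
\lo f(\lo)\geq\frac1{2e}.\tag{E}\label{E}
\end{equation}
In that case every optimal mechanism has $q_t=\one\{M_t\geq z_t\}$ almost surely at each date with $\delta_t>0$, and the optimal profit is
\[
\sum_t\delta_t\left\{\E\theta_0-\rho^t\left[m(z_t)\gamma(z_t)^t+\int_{z_t}^{\hi}[1-F(x)]\dd x\right]\right\}.
\]
\end{theorem}

The left side of \eqref{E} is the elasticity of static demand $1-F$ with respect to the margin, evaluated where the market is just covered. A static monopolist excludes some buyers when this elasticity is below one. Condition \eqref{E} allows it to fall to about $0.184$. For a uniform distribution, exclusion occurs when $\hi/\lo>2$, and \eqref{E} holds when $\hi/\lo\leq1+2e\approx6.44$. For example, with values uniform on $[1,4]$ and $\rho=1/2$, the first cutoffs are $z_0=2$, $z_1=5/3$, and $z_2\approx1.49$.

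\paragraph{The shadow cost of service.}
The proof assigns to each history a number $d_t\geq0$ such that every implementable rule satisfies
\begin{equation}
\int_{\lo}^{\hi}[1-F(x)]X_\emptyset(x)\dd x\geq\E\sum_t\delta_td_tq_t,\label{eq:rent}
\end{equation}
with equality at $q^*$. Thus $\theta_t-d_t$ is a virtual value. The first-order approach charges the whole rent to constant histories. We spread it over all histories whose running maximum is still below the cutoff, so that the virtual value is negative before service begins and nonnegative afterwards.

To move the rent to those histories, we attach a weight to each value $x$ above the current report. The weight is the total multiplier on the constraints that keep values above $x$ from making that report. It must therefore be nonincreasing in $x$. This requirement has force after the value falls. The weight needed near the running maximum must then be carried by every value between the current one and that maximum. Condition \eqref{E} ensures that even the lowest value has a shadow cost large enough to support this weight.

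\paragraph{Comparative statics.}
The cutoffs do not depend on the weights $(\delta_t)$, so the seller gains nothing from bundling dates. Greater persistence lowers $\kappa$ and raises $z_t$ for every $t\geq1$. Service begins in finite time almost surely and never stops. The probability of exclusion at date $t$ is exactly $F(z_t)[\rho+(1-\rho)F(z_t)]^t$.

\subsection{When buybacks are profitable}

\begin{proposition}\label{prop:buyback}
Suppose \eqref{E} fails. There is a date $\bar t$, depending only on $F$ and $\rho$, such that advance sales do not solve \eqref{P} whenever $\delta_t>0$ for some $t\geq\bar t$.
\end{proposition}

Combining this with Theorem~\ref{thm:main} and Lemma~\ref{lem:advance} gives the characterization.

\begin{corollary}
Suppose $\delta_t>0$ for infinitely many $t$. The following are equivalent: (i) advance sales are optimal; (ii) some monotone rule is optimal; (iii) $\lo f(\lo)\geq1/(2e)$.
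\end{corollary}

The improving mechanism sells a small chance of the date-$t$ unit to initial values just below $z_t$. By \eqref{eq:cutoff}, this has no first-order cost. If the next value is close to $\lo$, the seller repurchases the claim and in exchange lowers that buyer's cutoff a little. The exchange is calibrated so that no higher value wants to imitate it. It shifts consumption toward paths on which the value recovers, and it leaves the information rent unchanged.

\paragraph{Where the constant comes from.}
An informal calculation explains the threshold. For a distant date, $z_t$ is close to $\lo$. With $a:=t\kappa F(z_t)$, equation \eqref{eq:cutoff} is approximately
\[
\lo f(\lo)\,e^a(1+a)=1.
\]
The ratio of the surplus gained to the surplus lost in the exchange is approximately $a$. The exchange is therefore profitable when $a>1$, that is, when $\lo f(\lo)<1/(2e)$. Theorem~\ref{thm:main} says that when this one modification is unprofitable at distant dates, so is every other modification at every date.

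\section{Extensions}\label{sec:ext}

The buyback in Proposition~\ref{prop:buyback} needs time for the value to move, and it needs the value to be able to fall. We examine these two requirements in turn, without imposing \eqref{E}.

\subsection{Advance sales with highly persistent values}

\begin{proposition}\label{prop:short}
Let
\[
L:=1+\left\lfloor\frac{\rho}{1-\rho}\cdot\frac{\lo}{\E\theta_0-\lo}\right\rfloor.
\]
Every implementable rule satisfies $J(q)-J(q^*)\leq2\,\E\theta_0\sum_{t>L}\delta_t$. In particular, advance sales solve \eqref{P} if $\delta_t=0$ for all $t>L$.
\end{proposition}

Since $L\geq1$, the proposition contains the two-period result of \citet{KL18} under our assumptions. If $\lo>0$, then $L$ grows in proportion to $1/(1-\rho)$. For any finite horizon, advance sales are then exactly optimal once values are persistent enough. With $\delta_t=\delta^t$, the loss is at most $2\,\E\theta_0\,\delta^{L+1}/(1-\delta)$.

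\subsection{Screening a buyer whose value only rises}

Suppose instead that the buyer keeps the better of his old value and the new draw, as a firm does when it searches for better uses of an input. That is, $\theta_{t+1}=\theta_t$ with probability $\rho$, and otherwise $\theta_{t+1}=\max\{\theta_t,\xi\}$ with $\xi$ drawn independently from $F$.

\begin{proposition}\label{prop:ladder}
Let $\delta_t=\delta^t$ with $\delta\in(0,1)$, and suppose values only rise. Let $\hat z_t$ be the unique solution of
\[
zf(z)\left[1+\frac{t\kappa F(z)}{\gamma(z)}\right]=1-F(z).
\]
The rule $\hat q_t:=\one\{M_t\geq\hat z_t\}$ is optimal among all mechanisms.
\end{proposition}

Here the current value always equals the running maximum. The interval of values that made \eqref{E} necessary is empty, so the result holds even when $\lo=0$.

\section{Conclusion}\label{sec:conc}

Nonlocal incentive constraints need not make the optimal contract complicated. In the renewal model with a log-concave density, a fee and a list of advance-purchase prices are optimal over an infinite horizon exactly when $\lo f(\lo)\geq1/(2e)$. Below that threshold the seller profits from repurchasing claims, and no monotone mechanism is optimal. The form of the optimal buyback scheme remains open, as does the problem with strictly convex costs.

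\newpage
\appendix

\section{Reformulation of the Seller's Problem}\label{app:reform}

\subsection{Proof of Lemma~\ref{lem:impl}}

Subtracting the equality at $z=\theta$ shows that \eqref{IC} is equivalent to
\begin{equation}
u_h(z)-u_h(\theta)\geq\delta_n(z-\theta)q_n(h\theta)+\rho\,[u_{h\theta}(z)-u_{h\theta}(\theta)].\label{eq:diff}
\end{equation}
Apply \eqref{eq:diff} to the same pair $(z,\theta)$ at $h\theta$, then at $h\theta\theta$, and so on. Continuation payoffs are uniformly bounded, so the remainder vanishes and
\[
u_h(z)-u_h(\theta)\geq(z-\theta)X_h(\theta).
\]
Hence $u_h$ is convex, and the bounded function $X_h$ selects a subgradient at every point. It follows that $X_h$ is nondecreasing and $u_h(z)-u_h(\theta)=\int_\theta^zX_h$. Substitution into \eqref{eq:diff} gives \eqref{IM}. Profit is surplus minus $\int u_\emptyset\dd F$, which equals $J(q)-u_\emptyset(\lo)$ after integration by parts. By \eqref{IR}, it is at most $J(q)$.

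Conversely, suppose \eqref{IM} holds. Let $U_h(\theta):=\int_{\lo}^\theta X_h$ and set
\[
p_n(h\theta):=\delta_n\theta q_n(h\theta)+\rho U_{h\theta}(\theta)+(1-\rho)\int U_{h\theta}\dd F-U_h(\theta).
\]
The bounds $0\leq U_h\leq\hi\sum_{t\geq n}\delta_t\rho^{t-n}$ are summable in $n$. The payments are therefore admissible, and iterating their definition gives $u_h=U_h$. Then \eqref{IM} is \eqref{eq:diff}, \eqref{IR} holds, and profit equals $J(q)$. \qed

\subsection{Details about the cutoffs}\label{app:aux}

The ratio $A_t/(1-F)$ is the hazard rate times $z\gamma^t+t\kappa m\gamma^{t-1}$. It is continuous and strictly increasing on $[\lo,\hi)$, from $\lo f(\lo)<1$ to infinity. At each $z\in(\lo,\hi)$ it increases strictly and without bound in $t$. Hence $z_t$ is unique and interior, $z_t\downarrow\lo$ strictly, and $A_t(z)-[1-F(z)]$ has the sign of $z-z_t$.

For $z>\lo$, let $\bar m(z):=m(z)/F(z)$ and
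\[
N_s(z):=\kappa\,m(z)\sum_{j=0}^{s-1}\gamma(z)^j=\bar m(z)\,[\gamma(z)^s-1],\qquad N_0=0.
\]
Then $N_{s+1}=\gamma N_s+\kappa m$ and $m+FN_s=m\gamma^s$. Differentiation gives
\begin{equation}
N_s'=\kappa\sum_{j=0}^{s-1}A_j,\qquad N_{s+1}'=\gamma N_s'+\kappa f\cdot(z+N_s),\qquad A_s=FN_s'+f\cdot(z+N_s).\label{eq:N}
\end{equation}
Conditioning on the first transition shows by induction that, for $\theta\leq z$,
\begin{equation}
\E\big[\theta_s\one\{M_s\leq z\}\mid\theta_0=\theta\big]=\rho^s[\theta+N_s(z)].\label{eq:path}
\end{equation}
Integrating over $\theta\leq z$ yields $\E[\theta_s\one\{M_s\leq z\}]=\rho^sm(z)\gamma(z)^s$.

Finally,
\begin{equation}
zf(z),\quad m(z)/z,\quad N_s(z)/z\qquad\text{are nondecreasing on }(\lo,z_0].\label{eq:mono}
\end{equation}
Indeed, $zf$ is the hazard rate times $z(1-F)$, and the latter has derivative $1-F-A_0\geq0$ on this interval. Consequently $m(z)\leq z^2f(z)$, which gives $(m/z)'\geq0$. The third claim follows from the second.

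\subsection{Proof of Lemma~\ref{lem:advance}}

For a monotone rule, let $Q_t(z):=q_t(z,\dots,z)$. Then $q_t\leq Q_t(M_t)$, and the two rules have the same $X_\emptyset$. By the formula following \eqref{eq:path},
\begin{equation}
J(q)\leq\sum_t\delta_t\rho^t\int_{\lo}^{\hi}Q_t(z)\big[A_t(z)-(1-F(z))\big]\dd z,\label{eq:Jmono}
\end{equation}
with equality if $q_t=Q_t(M_t)$. The right side is maximized by $Q_t(z)=\one\{z\geq z_t\}$. Since $\rho\gamma(\hi)=1$, the maximum is the expression in Theorem~\ref{thm:main}.

Under the posted prices, the buyer's problem separates across delivery dates. Fix $t$, and let $V_n(\theta)$ be the advantage of entering date $n\leq t$ already owning the date-$t$ unit. Then $V_t(\theta)=\min\{\theta,z_t\}$ and
\[
V_n(\theta)=\min\Big\{P_{n,t},\ \rho V_{n+1}(\theta)+(1-\rho)\int V_{n+1}\dd F\Big\}.
\]
By backward induction, the second entry equals $P_{n,t}-\rho^{t-n}(z_t-\theta)_+$. It is thus optimal to buy when $\theta\geq z_t$ and to wait otherwise, which produces $q^*$. A fee equal to the expected gain of the lowest initial value makes $u_\emptyset(\lo)=0$, so profit is $J(q^*)$. \qed

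\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The argument has five steps. \textbf{Step 1} constructs the multipliers, and \textbf{Step 2} shows that their densities are nonincreasing. \textbf{Step 3} derives the rent bound \eqref{eq:rent} from an inequality \eqref{T}. \textbf{Step 4} shows that $q^*$ attains the resulting upper bound and is the only rule that does. \textbf{Step 5} derives \eqref{T} from \eqref{E}.

For later use, we allow a truncation date $L\in\{1,2,\dots,\infty\}$. The theorem uses $L=\infty$. Steps 3 and 4 assume that
\begin{equation}
\lo+N_s(z)\geq(z-\lo)N_s'(z)\qquad\text{for all }0\leq s<L\text{ and }z\in(\lo,z_s].\tag{T}\label{T}
\end{equation}
We ignore the null set of histories in which some value equals $\lo$ or a cutoff.

\medskip
\noindent{\bf Step 1: The multipliers.}
For $z>\lo$, choose weights $\alpha_t(z)\geq0$ with
\begin{equation}
\sum_t\alpha_t(z)A_t(z)=1-F(z)\label{eq:alpha}
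\end{equation}
as follows. All weights not mentioned are zero.
\begin{itemize}
\item If $z\geq z_0$, let $\alpha_0=(1-F)/A_0\leq1$.
\item If $z\in[z_t,z_{t-1})$ with $1\leq t\leq L$, then $A_{t-1}<1-F\leq A_t$. Let $\alpha_{t-1}$ and $\alpha_t$ be the solution of \eqref{eq:alpha} with $\alpha_{t-1}+\alpha_t=1$. Here $\alpha_t>0$.
\item If $L<\infty$ and $z<z_L$, let $\alpha_L=(1-F)/A_L>1$.
\end{itemize}
For $t\geq1$, $\alpha_t(z)>0$ implies $z<z_{t-1}$. Define
\[
g_n(z):=\sum_{t>n}\alpha_t(z)N_{t-n}'(z),\quad R_n(z):=\int_z^{\hi}g_n,\quad b_n(\theta,z):=\sum_{t\geq n}\alpha_t(z)[\theta+N_{t-n}(z)].
\]
These functions are nonnegative, and $g_n=0$ on $[z_n,\hi]$.

Let $k_n$ be the first date of the current spell, that is, the least $k$ with $\theta_k=\dots=\theta_n$. The shadow cost is
\begin{equation}
d_n:=\theta_n\sum_{k_n\leq t<n}\alpha_t(M_n)+b_n(\theta_n,M_n)+R_n(M_n).\label{eq:d}
\end{equation}
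Let $\mu_n$ be the signed measure on $[\theta_n,\hi]$ that has density $g_n(\max\{x,M_n\})$ on $(\theta_n,\hi]$ and an atom at $\theta_n$, with the atom chosen so that the total mass is $d_n$.

The atom of $\mu_0$ is $b_0(\theta_0,\theta_0)$. By \eqref{eq:N} and \eqref{eq:alpha}, the measure $\E\mu_0$ therefore has density
\begin{equation}
f(x)b_0(x,x)+F(x)g_0(x)=\sum_t\alpha_t(x)A_t(x)=1-F(x).\label{eq:start}
\end{equation}

\medskip
\noindent{\bf Step 2: Each $g_n$ is nonincreasing.}
It suffices to consider $(\lo,z_0]$. Let $v_t:=(1-F)/A_t$ and $\lambda_t:=\alpha_t/v_t$. By \eqref{eq:alpha}, $(\lambda_t(z))_t$ is a probability distribution over dates. By \eqref{eq:N},
\[
g_n=\kappa(1-F)\sum_t\lambda_tC_t,\qquad C_t:=\sum_{k=n+1}^t\frac{A_{t-k}}{A_t},
\]
where $C_t=0$ for $t\leq n$. Direct computation gives
\[
\frac{A_{j+1}}{A_j}=\gamma+\left(\frac{z}{\kappa m}+\frac j\gamma\right)^{-1}.
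\]
This ratio is nonincreasing in $j$, and by \eqref{eq:mono} it is nondecreasing in $z$. Each $A_{t-k}/A_t$ is a product of $k$ consecutive reciprocals of such ratios. Hence $C_t(z)$ is nondecreasing in $t$ and nonincreasing in $z$.

On $[z_t,z_{t-1})$ with $t\leq L$, the distribution $\lambda$ is supported on $\{t-1,t\}$ and satisfies $\lambda_{t-1}v_{t-1}+\lambda_tv_t=1$. Thus
\[
\lambda_t=\frac{v_{t-1}-1}{(v_{t-1}-1)+(1-v_t)}.
\]
This is nonincreasing in $z$, because $v_{t-1}>1\geq v_t$ and both functions decrease. Below $z_L$, the distribution is concentrated on $L$. So $\lambda(z)$ shifts toward earlier dates, in the sense of first-order dominance, as $z$ rises. Therefore $\sum_t\lambda_tC_t$ is nonincreasing in $z$, and so is $g_n$.

\medskip
\noindent{\bf Step 3: A lower bound on the information rent.}
Let $q$ be implementable. Fix a history $h=(\theta_0,\dots,\theta_{n-1})$ and a current value $\theta=\theta_n$, and write $M=M_n$. We prove two inequalities:
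\begin{align}
\int X_h\dd\mu_n&\geq\delta_nd_nq_n+\rho\int X_{h\theta}\dd\mu_n,\label{eq:one}\\
\rho\int X_{h\theta}\dd\mu_n&\geq\E\Big[\int X_{h\theta}\dd\mu_{n+1}\,\Big|\,h\theta\Big].\label{eq:two}
\end{align}

Let $\phi$ be the integrand in \eqref{IM}. The definition of $X_h$ gives $\phi(\theta)=0$, so the atom of $\mu_n$ contributes nothing to $\int\phi\dd\mu_n$. By Step 2, the density of $\mu_n$ is nonnegative and nonincreasing on $(\theta,\hi]$. It is thus, almost everywhere, a nonnegative mixture of indicators of intervals $(\theta,z)$. Then \eqref{IM} gives $\int\phi\dd\mu_n\geq0$, which is \eqref{eq:one}.

For \eqref{eq:two}, let $\mu^y$ denote $\mu_{n+1}$ when $\theta_{n+1}=y$, and define
\[
\nu:=\mu_n-\rho^{-1}\E[\mu_{n+1}\mid h\theta]=\mu_n-\mu^\theta-\kappa\int\mu^y\dd F(y),\qquad D(x):=\nu((x,\hi]).
\]
We show that $D\geq0$. The recursions for $N_s$ and $N_s'$ give
\begin{align}
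b_n(\theta,M)&=\alpha_n(M)\theta+b_{n+1}(\theta,M)+\kappa\int_{\lo}^Mb_{n+1}(y,M)\dd F(y),\label{eq:b}\\
g_n(x)&=\gamma(x)g_{n+1}(x)+\kappa f(x)b_{n+1}(x,x),\label{eq:g}\\
R_n(x)&=\gamma(x)R_{n+1}(x)+\kappa\int_x^{\hi}[b_{n+1}(y,y)+R_{n+1}(y)]\dd F(y).\label{eq:R}
\end{align}
The two sides of \eqref{eq:R} vanish at $\hi$ and have the same derivative by \eqref{eq:g}. For $y\neq\theta$ a new spell begins, so $\mu^y$ has total mass $b_{n+1}(y,y')+R_{n+1}(y')$, where $y'=\max\{y,M\}$.

Suppose $x\geq M$. If $y\leq x$, then $\mu^y((x,\hi])=R_{n+1}(x)$. If $y>x$, all the mass of $\mu^y$ lies above $x$. Hence $D(x)=0$ by \eqref{eq:R}.

Suppose $x<M$. Splitting the integral over $y$ at $x$ and $M$, and using \eqref{eq:R} at $M$, we obtain
\begin{align*}
\kappa\int\mu^y((x,\hi])\dd F(y)={}&R_n(M)-R_{n+1}(M)+\kappa F(x)(M-x)g_{n+1}(M)\\
&+\kappa\int_x^Mb_{n+1}(y,M)\dd F(y).
\end{align*}
There are two cases. In both, $D(x)$ will be a sum over $t\geq n+1$ with coefficients $\kappa\alpha_t(M)$. Write $s=t-n-1$. A positive coefficient requires $s<L$ and $M<z_{t-1}\leq z_s$.

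\emph{Case 1: $\theta\leq x<M$.} The measure $\mu_n-\mu^\theta$ gives $(x,\hi]$ the mass $R_n(M)-R_{n+1}(M)+(M-x)[g_n(M)-g_{n+1}(M)]$. Let $\ell=M-x$ and $\Delta=F(M)-F(x)$. By \eqref{eq:g}, the term of $D(x)$ with index $t$ is $\kappa\alpha_t(M)$ times
\[
\Big[\ell Mf(M)-\int_x^My\dd F(y)\Big]+\Big[\ell\Delta N_s'(M)+\big(\ell f(M)-\Delta\big)N_s(M)\Big].
\]
The first bracket is nonnegative by \eqref{eq:mono}. In particular $x\Delta\leq\ell Mf(M)$, that is, $\ell f(M)-\Delta\geq-\ell\Delta/M$. The second bracket is therefore at least $\ell\Delta[N_s'(M)-N_s(M)/M]$, which is nonnegative by \eqref{eq:mono}.

\emph{Case 2: $\lo\leq x<\theta$.} All the mass of $\mu_n-\mu^\theta$ lies above $x$. By \eqref{eq:d} and \eqref{eq:b}, it equals $R_n(M)-R_{n+1}(M)+\kappa\int_{\lo}^Mb_{n+1}(y,M)\dd F(y)$. Therefore
\[
D(x)=\kappa\sum_{t\geq n+1}\alpha_t(M)\int_{\lo}^x\big[y+N_s(M)-(M-x)N_s'(M)\big]\dd F(y).
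\]
Each integrand with a positive coefficient is nonnegative by \eqref{T}. Taking $x=\lo$ also gives $\nu(\Theta)=0$.

By taking left limits of $D$, we see that $\nu$ gives nonnegative mass to every upper interval of $\Theta$, open or closed. It gives zero mass to $\Theta$ and to every upper interval contained in $(M,\hi]$. For a bounded, nonnegative, nondecreasing function $X$,
\begin{equation}
\int X\dd\nu=\int_0^\infty\nu(\{X>u\})\dd u\geq0,\quad\text{with equality if $X$ is constant on }[\lo,M].\label{eq:layer}
\end{equation}
Taking $X=X_{h\theta}$ proves \eqref{eq:two}.

It remains to combine the inequalities. Since $\nu(\Theta)=0$, we have $\E d_n=\rho^n\E d_0=\rho^n(\E\theta_0-\lo)$. By \eqref{eq:N} and \eqref{eq:start}, $g_n\leq g_0\leq1/F$, so $(M_n-\lo)g_n(M_n)\leq1/\min f$. The total variation of $\mu_n$ is thus at most $3d_n+2/\min f$. Hence
\[
K_n:=\E\int X_{(\theta_0,\dots,\theta_{n-1})}\dd\mu_n
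\]
is finite, and it tends to zero because $X_h\leq\sum_{t\geq n}\delta_t$. By \eqref{eq:start}, $K_0$ is the information rent. By \eqref{eq:one} and \eqref{eq:two}, $K_n\geq\delta_n\E[d_nq_n]+K_{n+1}$. Summing over $n$ gives \eqref{eq:rent}, and therefore
\begin{equation}
J(q)\leq\E\sum_n\delta_n(\theta_n-d_n)q_n.\label{eq:bound}
\end{equation}

\medskip
\noindent{\bf Step 4: Attainment and uniqueness.}
Under $q^*$, for $x>\theta_n$,
\[
\phi(x)=\delta_n\big[\one\{\max\{x,M_n\}\geq z_n\}-\one\{M_n\geq z_n\}\big].
\]
This vanishes wherever the density of $\mu_n$ is positive, so \eqref{eq:one} binds. Also, $X_{h\theta}$ is constant on $[\lo,M_n]$ under $q^*$, so \eqref{eq:two} binds by \eqref{eq:layer}. Thus \eqref{eq:bound} holds with equality at $q^*$.

Next fix $n\leq L$. If $M_n<z_n$, the weights $\alpha_t(M_n)$ are supported on $t\geq n$ and sum to at least one. Either some $t>n$ has positive weight, or $n=L$ and $\alpha_L(M_n)>1$. In both cases $d_n>\theta_n$. If $M_n>z_n$, then $R_n(M_n)=0$ and no date after $n$ has positive weight, so
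\[
d_n=\theta_n\sum_{t=k_n}^n\alpha_t(M_n)\leq\theta_n.
\]
The inequality is strict if $M_n>z_{k_n}$, because the sum is then $\alpha_{k_n}(M_n)<1$. Consequently,
\begin{equation}
(\theta_n-d_n)(q_n-q_n^*)\leq0\qquad\text{for }n\leq L.\label{eq:sign}
\end{equation}
With $L=\infty$, \eqref{eq:bound} and \eqref{eq:sign} show that $q^*$ is optimal.

Keep $L=\infty$, and let $q$ be any optimal rule. At each date with $\delta_n>0$, it agrees with $q^*$ almost surely on $\{d_n\neq\theta_n\}$. On the remaining event, $z_n<M_n<z_{k_n}$. This forces $k_n<n$, and hence $M_{n-1}=M_n>z_n$.

Consider therefore a history $h\in\Theta^n$ whose maximum exceeds $z_n$. After a redraw to $y$ at date $n$, the shadow cost is strictly below $y$ for as long as the value stays at $y$, and each finite stay has positive conditional probability. So for almost every such $h$ and almost every $y$, $X_h(y)$ equals its largest possible value, $\sum_{t\geq n}\delta_t\rho^{t-n}$. Because $X_h$ is nondecreasing, it takes this value at every point of $(\lo,\hi]$, including the previous value $\theta_{n-1}$. Thus $q_n=1=q_n^*$ almost surely on the remaining event as well.

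\medskip
\noindent{\bf Step 5: Condition \eqref{E} implies \eqref{T}.}
Condition \eqref{E} gives $\lo>0$, and we choose units so that $\lo=1$. Fix $s\geq0$ and $z\in(1,z_s]$. With all functions evaluated at $z$, put
\[
x:=z-1,\qquad\Gamma:=\gamma^s,\qquad a:=\frac{s\kappa F}{\gamma},\qquad w:=\bar ma,\qquad r:=\frac{f}{(1-F)f(1)}.
\]
The hazard rate is nondecreasing, so $r\geq1$. Since $A_s=f\Gamma(z+w)\leq1-F$, condition \eqref{E} gives
\begin{equation}
r\Gamma(1+x+w)\leq2e.\label{eq:star}
\end{equation}
In particular $r<8$, so $c:=r^{-1/3}\in(1/2,1]$. Define
\[
I_0:=\int_0^1(1-u)\frac{f(1+ux)}{f(z)}\dd u,\qquad I_1:=\int_0^1u\,\frac{f(1+ux)}{f(z)}\dd u,\qquad I:=I_0+I_1.
\]
Then $I=F/(xf)$, $\bar m-1=xI_1/I$, and $z-\bar m=xI_0/I$. Log-concavity gives $f(1+ux)/f(z)\geq r^{-(1-u)}$. Jensen's inequality, applied with the densities $2(1-u)$ and $2u$, yields
\[
I_0\geq c^2/2,\qquad I_1\geq c/2.
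\]

From $N_s=\bar m(\Gamma-1)$ we obtain
\[
1+N_s=\Gamma+(\bar m-1)(\Gamma-1),\qquad xN_s'=\frac{(z-\bar m)(\Gamma-1)+w\Gamma}{I}.
\]
So \eqref{T} is equivalent to
\[
w\leq I-x\Big(1-\frac1\Gamma\Big)\Big(\frac{I_0}{I}-I_1\Big).
\]
By \eqref{eq:star},
\[
0\leq x\Big(1-\frac1\Gamma\Big)\leq\frac{x(2e-1-x)}{2e}\leq\frac{(2e-1)^2}{8e}<1.
\]
It therefore suffices to prove that
\[
w\leq B:=\min\{I,\ I+I_1-I_0/I\}.
\]
Since $\ln\gamma\geq(\gamma-1)/\gamma$, we have $\Gamma\geq e^a\geq ea=ew/\bar m$. Then \eqref{eq:star} implies
\begin{equation}
rw(1+x+w)\leq2+2xI_1/I.\label{eq:w}
\end{equation}
We show that $B$ satisfies the reverse inequality, using two claims.

\emph{First, $B\geq c^2$.} We have $I\geq(c+c^2)/2\geq c^2$. The other entry of the minimum is $I_0+2I_1-I_0/(I_0+I_1)$. It increases in $I_1$, so we may take $I_1=c/2$. Writing $I_0=c^2/2+y$ with $y\geq0$, we compute
\[
I\Big(I+I_1-\frac{I_0}{I}-c^2\Big)=y^2-\Big(1-\frac{3c}2\Big)y+\frac{c^3(1-c)}4.
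\]
If $c\geq2/3$, every term on the right is nonnegative. If $1/2\leq c\leq2/3$, the discriminant is nonpositive, because $(1-3c/2)^2\leq1/16\leq c^3(1-c)$. This proves the claim, and hence $rB(1+B)\geq c^{-1}+c\geq2$.

\emph{Second, $rB\geq2I_1/I$.} If $B=I$, then $rI^2\geq4rI_0I_1\geq2I_1/c\geq2I_1$. If $B<I$, then $I_0/I>I_1\geq c/2$, so
\[
2I_1/I=2-2I_0/I<2-c\leq1/c\leq rB.
\]

Together the claims give $rB(1+x+B)\geq2+2xI_1/I$. Comparison with \eqref{eq:w} yields $w\leq B$. This establishes \eqref{T} with $L=\infty$ and completes the proof. \qed

\section{Proof of Proposition~\ref{prop:buyback}}

\noindent{\bf Step 1: Choice of the date.}
Suppose $t\kappa F(z_t)\to a<\infty$ along a subsequence. Since $z_t\to\lo$, passing to the limit in \eqref{eq:cutoff} gives $\lo f(\lo)e^a(1+a)=1$. As \eqref{E} fails, $a>1$. Hence $\liminf_tt\kappa F(z_t)>1$, and we can fix $\varepsilon\in(0,1/2)$ with $(1-2\varepsilon)\liminf_tt\kappa F(z_t)>1$. For a given $t$, put
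\[
z:=z_t,\qquad x_1:=\lo+\varepsilon(z-\lo),\qquad x_2:=z-\varepsilon(z-\lo),\qquad\zeta:=\frac{\varepsilon}{1-\varepsilon}.
\]
As $t\to\infty$, we have $[F(z)-F(x_2)]/F(z)\to\varepsilon$ and $\gamma(x_2)\to1$. So there is $\bar t\geq2$ such that, for all $t\geq\bar t$,
\begin{equation}
(1-\zeta)(t-1)\kappa[F(z)-F(x_2)]>\zeta\gamma(x_2).\label{eq:late}
\end{equation}
Fix such a date with $\delta_t>0$. We change only the allocation at this date.

\medskip
\noindent{\bf Step 2: The modified rule is implementable.}
For $y\in(x_2,z)$, start from the monotone rule
\[
q_t^0:=(1-\zeta)\one\{M_t\geq z\}+\zeta\one\{M_t\geq y\}.
\]
On the event $H:=\{y\leq\theta_0<z,\ \theta_1<x_1\}$, replace it by $\one\{\max\{\theta_1,\dots,\theta_t\}\geq x_2\}$. Call the result $\tilde q_t$. No constant history lies in $H$.

The integrand in \eqref{IM} is a sum over delivery dates, and the other dates use monotone rules. For a history $h$ of length at most $t+1$, let $Y_h(x)$ be the value of $\tilde q_t$ when $h$ is completed with reports equal to $x$. It suffices to check that $\int_\theta^{z'}(Y_h-Y_{h\theta})\geq0$ for all $\theta$, $z'$, and $h$ of length at most $t$.

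After two reports, $\tilde q_t$ is monotone in the remaining ones. If the first report is outside $[y,z)$, the relevant functions are those of $q_t^0$. It remains to consider dates 0 and 1 with $\theta_0\in[y,z)$. Here $Y_{\theta_0}$ equals $0$ below $x_1$, $\zeta$ on $[x_1,z)$, and $1$ from $z$ on.
\begin{itemize}
\item At date 0, $Y_\emptyset-Y_{\theta_0}$ equals $-\zeta$ on $[x_1,y)$ and zero elsewhere. It is nonpositive below $\theta_0$ and zero above.
\item At date 1 with $\theta_1\geq x_1$, $Y_{\theta_0}-Y_{\theta_0\theta_1}$ is nonpositive below $\theta_1$ and zero above.
\item At date 1 with $\theta_1<x_1$, $Y_{\theta_0}-Y_{\theta_0\theta_1}$ equals $\zeta$ on $[x_1,x_2)$, $\zeta-1$ on $[x_2,z)$, and zero elsewhere. Its total integral is $\zeta(z-x_1)-(z-x_2)=0$, so every integral starting from $\theta_1$ is nonnegative.
\end{itemize}

\noindent{\bf Step 3: Profit rises.}
By the equality case of \eqref{eq:Jmono}, passing from $q_t^*$ to $q_t^0$ costs $\delta_t\rho^t\zeta\int_y^z(1-F-A_t)$. This is $o(z-y)$ as $y\uparrow z$, by \eqref{eq:cutoff}.

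Passing from $q_t^0$ to $\tilde q_t$ leaves the rent unchanged. Write $N=N_{t-1}$. By \eqref{eq:path}, surplus changes by $\delta_t\Pr(H)\rho^{t-1}G$, where
\begin{align*}
G&=N(z)-N(x_2)-\zeta[\bar m(x_1)+N(z)]\\
&=(1-\zeta)[N(z)-N(x_2)]-\zeta[\bar m(x_1)+N(x_2)].
\end{align*}
Since $\bar m$ is increasing, $\bar m(x_1)+N(x_2)\leq\bar m(x_2)\gamma(x_2)^{t-1}$ and
\[
N(z)-N(x_2)\geq\bar m(x_2)\big[\gamma(z)^{t-1}-\gamma(x_2)^{t-1}\big]\geq\bar m(x_2)\gamma(x_2)^{t-2}(t-1)\kappa[F(z)-F(x_2)].
\]
Thus \eqref{eq:late} gives $G>0$. The number $G$ does not depend on $y$, while $\Pr(H)=[F(z)-F(y)](1-\rho)F(x_1)$ is at least a positive multiple of $z-y$. For $y$ close to $z$, the gain exceeds the cost. \qed

\section{Proof of Proposition~\ref{prop:short}}

Let $s\leq L-1$ and $z\in(\lo,z_s]$. Then $A_j(z)\leq1-F(z)$ for $j<s$. By \eqref{eq:N} and Markov's inequality,
\[
(z-\lo)N_s'(z)\leq\kappa s(z-\lo)[1-F(z)]\leq\kappa(L-1)(\E\theta_0-\lo)\leq\lo.
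\]
So \eqref{T} holds with this truncation date. By Appendix~\ref{app:main}, \eqref{eq:bound} holds for every implementable $q$, with equality at $q^*$. Together with \eqref{eq:sign} and $\E d_n\leq\E\theta_0$, this gives
\[
J(q)-J(q^*)\leq\sum_{n>L}\delta_n\E|\theta_n-d_n|\leq2\,\E\theta_0\sum_{n>L}\delta_n.
\]
This is the stated bound. \qed

\section{Proof of Proposition~\ref{prop:ladder}}

Let $\pi(x):=\rho\gamma(x)$, the probability that a value $x$ does not change. The argument of Appendix~\ref{app:aux} shows that $\hat z_t$ is unique and decreases from $\hat z_0=z_0$.

\medskip
\noindent{\bf Step 1: Implementability.}
The expectation of $u(\theta_{n+1})$ given $\theta_n=z$ is $Su(z):=\pi(z)u(z)+(1-\rho)\int_z^{\hi}u\dd F$. Incentive compatibility becomes
\begin{equation}
u_h(z)-u_h(\theta)\geq\delta_n(z-\theta)q_n(h\theta)+Su_{h\theta}(z)-Su_{h\theta}(\theta),\label{eq:ladderIC}
\end{equation}
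where
\[
Su(z)-Su(\theta)=\pi(\theta)[u(z)-u(\theta)]+(1-\rho)\int_\theta^z[u(z)-u(y)]\dd F(y).
\]
For $\theta<z$ the weights on the right sum to $\pi(z)\leq1$. So on any interval, the oscillation of $Su$ is at most that of $u$. Iterating \eqref{eq:ladderIC} then shows that $u_h$ is Lipschitz with constant $\sum_{t\geq n}\delta_t$. The last integral is consequently at most $C(z-\theta)^2$ in absolute value, with $C$ independent of the history.

Redefine $X_h(\theta):=\sum_{t\geq n}\delta_t\pi(\theta)^{t-n}q_t(h,\theta,\dots,\theta)$. For $\theta<\hi$, iteration along constant reports gives
\[
u_h(z)-u_h(\theta)\geq(z-\theta)X_h(\theta)-\frac{C(z-\theta)^2}{1-\pi(\theta)}.
\]
Hence $u_h'=X_h$ almost everywhere. Since $(Su)'=\pi u'$ almost everywhere, \eqref{eq:ladderIC} yields \eqref{IM} with $\pi(x)$ in place of $\rho$, and profit is at most $J(q)$. The converse follows from the payments in the proof of Lemma~\ref{lem:impl}, with continuation term $SU_{h\theta}(\theta)$; they are $O(\delta^n)$. In particular, the monotone rule $\hat q$ is implementable with profit $J(\hat q)$.

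\medskip
\noindent{\bf Step 2: The multipliers.}
For $z>\lo$, define
\[
\tau(z):=\frac{\gamma\cdot(1-F-zf)}{\kappa zfF},\qquad g_n(z):=\frac{\kappa zf}{\gamma}\,(\tau-n)_+=\frac1\gamma\Big[\Big(\kappa+\frac1F\Big)(1-F-zf)-n\kappa zf\Big]_+.
\]
Then $\tau(z)>n$ exactly when $z<\hat z_n$. The function $g_n$ vanishes on $[\hat z_n,\hi]$, and by \eqref{eq:mono} the last expression shows that it is nonincreasing. Let
\[
a_0(z):=\min\Big\{z,\frac{1-F(z)}{f(z)}\Big\},\qquad a_k(z):=z\min\{1,(\tau(z)-k+1)_+\}\quad(k\geq1).
\]
Direct substitution gives
\[
fa_0+Fg_0=1-F,\qquad\pi g_{n+1}+(1-\rho)fa_{n+1}=\pi g_n.
\]
Let $\mu_n$ have an atom $a_{k_n}(\theta_n)$ at $\theta_n$ and density $g_n$ above it, where $k_n$ is again the first date of the current spell. Let $d_n$ be its total mass. The first identity says that $\E\mu_0$ has density $1-F$. For $x\geq\theta_n$, the probability that $\theta_{n+1}\leq x$ is $\pi(x)$, so the second identity gives
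\[
\E[\mu_{n+1}(\mathrm dx)\mid\theta_0,\dots,\theta_n]=\pi(x)\,\mu_n(\mathrm dx).
\]

\noindent{\bf Step 3: Verification.}
Integrate the modified \eqref{IM} against $\mu_n$, as in the proof of \eqref{eq:one}. With $K_n$ defined as before, this gives $K_n\geq\delta_n\E[d_nq_n]+K_{n+1}$. The measures are nonnegative with bounded expected mass, so $K_n\to0$ and \eqref{eq:bound} follows.

Along truthful histories $M_n=\theta_n$. Under $\hat q$, the integrand at $x>\theta_n$ is $\delta_n[\one\{x\geq\hat z_n\}-\one\{\theta_n\geq\hat z_n\}]$, which vanishes wherever $g_n>0$. So \eqref{eq:bound} binds at $\hat q$. If $\theta_n<\hat z_n$, then $\tau(\theta_n)>n\geq k_n$, the atom equals $\theta_n$, and $d_n\geq\theta_n$. If $\theta_n\geq\hat z_n$, then $d_n=a_{k_n}(\theta_n)\leq\theta_n$. Thus $\hat q$ maximizes the right side of \eqref{eq:bound} pointwise and is optimal. \qed

\end{document}
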